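# The finite population central limit theorem beyond the square-root barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomization inference treats a vector of $d$ estimates from $N$ units as jointly normal. We determine how large $d$ may be when the approximation must hold over all convex sets. For populations of uniformly small leverage, the worst-case limit is $d=o(N^{1/2})$ in a general randomized experiment. In a two-arm experiment with equal arms it is $N^{2/3}$, up to a logarithmic factor. The difference is caused by skewness. For every stratified permutation statistic with standardized entries of norm at most $\rho$, we bound the error by the norm of the third-moment tensor plus $\rho d^{1/4}\log^{5/4}(e/\rho)$. This bound appears to be new even for i.i.d. sums. We also prove Raič's conjectured multivariate combinatorial Berry–Esseen inequality, without its dimension factor.

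## 1. Introduction

### Setting

Divide $N$ units into strata of sizes $n_s\ge2$. For each stratum, let $(a^s_{ij})_{i,j\le n_s}$ be an array of vectors in $\mathbb R^d$ with zero row and column sums. For independent uniform permutations $\pi_s$, put

$$W=\sum_s\sum_i a^s_{i\pi_s(i)}.$$

Then $EW=0$ and $\operatorname{Cov}W=\sum_sV_s$, where $V_s=(n_s-1)^{-1}\sum_{i,j}a^s_{ij}(a^s_{ij})^\top$. **We always assume $\operatorname{Cov}W=I$.** Standardized linear estimators in completely randomized, factorial, stratified and paired experiments have this form.

Let $Z\sim\gamma=\mathcal N(0,I_d)$ be independent of everything else. We write $|\cdot|$ for the Euclidean (Hilbert–Schmidt) norm of a vector, matrix or tensor, $\|\cdot\|$ for the operator norm, and $\|F\|_p=(E|F|^p)^{1/p}$. The constants $C,c>0$ are absolute. Define

$$d_{\mathcal C}(U,V)=\sup_{A\text{ convex Borel}}|P(U\in A)-P(V\in A)|,$$

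$$\beta_p=\sum_s\frac1{n_s}\sum_{i,j}|a^s_{ij}|^p,\qquad \kappa=|EW^{\otimes3}|.$$

Call a sequence of arrays *regular* if $\max|a^s_{ij}|=O(\sqrt{d/N})$. This is the smallest possible order.

### Previous results

Li and Ding [13] proved general finite population central limit theorems for causal inference, in fixed dimension and without rates. For $d=1$, the bound $C\beta_3$ is due to Bolthausen [3] for one stratum, and to Tian, Yang and Ding [20] for arbitrary strata. For one stratum, Bolthausen and Götze [4] obtained $C(d)\beta_3$ with unspecified $C(d)$.

The bound $Cd^{1/4}\beta_3$ was proposed by Raič [17] and is treated as a conjecture in the rerandomization literature. For simple random sampling, Wang and Li [21] proved $C(d^{1/4}\beta_3)^{1/3}$. Shi and Ding [19] give further design-based bounds.

More is known for sums of $N$ independent vectors, where $\beta_p=\sum E|X_i|^p$:

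- Bentkus [2] proved $Cd^{1/4}\beta_3$.
- Fang and Koike [9] proved $Cd^{1/4}\sqrt{\beta_4}$ up to a logarithm, which was removed in [5].
- Ling [14] recently proved $C\beta_3$.
- Zhilova [23] proved $C\min(\beta_3,\sqrt{\beta_4})$, and showed by a skewed example that the rate $d/\sqrt N$ is optimal in the worst case.

Each of these four bounds is at least $cd/\sqrt N$, so none gives convergence when $d\ge\sqrt N$. Better results are known for Euclidean balls [9, 22]. In particular, [22] exploits the third-moment tensor and symmetry.

### New results

**Theorem 1.** If $|a^s_{ij}|\le\rho\le1$ for all $s,i,j$, then

$$d_{\mathcal C}(W,Z)\le C\left\{\kappa+\rho\,d^{1/4}\log^{5/4}(e/\rho)\right\}.$$

**Theorem 2.** For all arrays, $d_{\mathcal C}(W,Z)\le C\min\{\beta_3,\sqrt{\beta_4}\}$.

Theorem 2 proves Raič's conjecture, for arbitrary strata and without the factor $d^{1/4}$. For regular arrays it gives convergence when $d=o(\sqrt N)$. Theorem 1 goes further: if $\kappa\to0$, then $d=o(N^{2/3}/\log^{5/3}N)$ suffices.

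In the setting of Li and Ding, $N$ units are completely randomized to arms of sizes $n_1,\dots,n_Q$. The potential outcomes are vectors $Y_i(q)$ with population means $\bar Y(q)$. The estimand is $\tau=\sum_qA_q\bar Y(q)\in\mathbb R^d$, and $\hat\tau$ replaces each $\bar Y(q)$ by the observed mean in arm $q$. Suppose $V=\operatorname{Cov}\hat\tau$ is nonsingular, and set

$$x_{iq}=n_q^{-1}V^{-1/2}A_q\{Y_i(q)-\bar Y(q)\},\qquad \eta=\max_{i,q}|x_{iq}|.$$

For $d=1$, the condition $\eta\to0$ is exactly the hypothesis of [13, Theorem 4].

**Corollary 3.**

(a) For any number and sizes of arms, $d_{\mathcal C}(V^{-1/2}(\hat\tau-\tau),Z)\le C\eta\sqrt d$.

(b) For two equal arms and $\eta\le1$, this distance is at most $C\eta d^{1/4}\log^{5/4}(e/\eta)$. No symmetry of the outcomes or additivity of the effects is required.

(c) Theorem 1 also holds when $W$ is a sum of independent centered vectors of norm at most $\rho$, with $\operatorname{Cov}W=I$.

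A single regular population shows that both exponents, $1/2$ and $2/3$, are sharp.

**Theorem 4.** Let $d,\lambda\ge1$ be integers and $N=6\lambda d$. For each coordinate vector $e_j$, take $2\lambda$ units with outcome $2e_j$ and $4\lambda$ units with outcome $-e_j$, under either treatment. Let $W_p$ be the standardized difference in means when $pN$ units are treated. Then

$$c\min\{1,d^2/N\}\le d_{\mathcal C}(W_{1/3},Z)\le C\,(d^2/N)^{1/2},$$

$$c\min\{1,d^{3/2}/N\}\le d_{\mathcal C}(W_{1/2},Z)\le C\,(d^{3/2}/N)^{1/2}\log^{5/4}N.$$

We do not know whether the logarithm in Theorem 1 is needed. We also do not claim that $\kappa\to0$ is necessary for every individual sequence of populations. All statements standardize by the true covariance.

### Quoted results

Besides textbook inequalities, we use three results.

**(F1)** (Ball [1]; see [18] for this form.) For closed convex $A$, let $A^r$ be its closed $r$-neighborhood, and let $A^{-r}$ be the set of centers of closed $r$-balls contained in $A$. Then $\gamma(A^r\setminus A^{-r})\le Crd^{1/4}$.

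**(F2)** (Diaconis–Shahshahani [7].) On the symmetric group $S_n$, the operator $F\mapsto\sum_{i<j}\{F-F(\,\cdot\,(ij))\}$ has spectral gap $n$.

**(F3)** (Zhilova [23, Theorems 1.1 and 1.2]; the third-moment bound is also Ling's [14].) If $\sum b_kb_k^\top=I$ and the $\varepsilon_k$ are independent uniform signs, then

$$d_{\mathcal C}\Big(\sum\varepsilon_kb_k,Z\Big)\le C\min\Big\{\sum|b_k|^3,\ \Big(\sum|b_k|^4\Big)^{1/2}\Big\}.$$

Theorem 1 does not use (F3). If (F3) is replaced by Bentkus's theorem, the proof of Theorem 2 still gives Raič's bound $Cd^{1/4}\beta_3$.

## 2. Sums with random signs

Write $L=\log(e/\rho)$ and $\partial_b=b\cdot\nabla$.

**Proposition 5.** Let $\sum b_kb_k^\top=I$, $0<|b_k|\le\rho\le1$, and $S=\sum\varepsilon_kb_k$. Then $d_{\mathcal C}(S,Z)\le C\rho d^{1/4}L^{5/4}$.

Throughout this section we may assume that $\rho d^{1/4}L^{5/4}$ is below a small absolute constant. Then $d\rho^4\le1$ and $t_0:=40\rho^2L\le1/2$. Put $S'=\sqrt{1-t_0}\,S$.

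The key step is a comparison for convex functions. Their second derivatives are nonnegative, so each error term can be bounded *relative to* the corresponding main term.

**Lemma 6.** Let $f\ge0$ be convex and 1-Lipschitz. Suppose $x\cdot\nabla f(x)\le f(x)+K$ almost everywhere, with $K\ge1$. Then

$$|Ef(S')-Ef(Z)|\le C\rho^2L^2\{K+Ef(Z)\}.$$

*Proof.* For $t_0\le t<1$, put $\alpha=\sqrt{1-t}$, $S_t=\alpha S+\sqrt tZ$ and $f_t(x)=Ef(x+\sqrt tZ)$. Let

$$\Lambda=\sup_{t_0\le t<1}E[S_t\cdot\nabla f(S_t)]\le\sqrt d.$$

For fixed $t$, define

$$u_k(z)=E\,\partial_{b_k}^2f_t\big(\alpha(S-\varepsilon_kb_k)+zb_k\big)\ge0,$$

$$p=\sum_k\frac{u_k(\alpha)+u_k(-\alpha)}2,\qquad q=\sum_k\frac1{2\alpha}\int_{-\alpha}^{\alpha}u_k(z)\,dz.$$

Averaging over $\varepsilon_k$ gives $p=E\operatorname{tr}\nabla^2f_t(\alpha S)$ and $\alpha q=E[S\cdot\nabla f_t(\alpha S)]$. The heat equation and Gaussian integration by parts give

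$$\frac d{dt}Ef(S_t)=\frac{p-q}2,\qquad E[\sqrt tZ\cdot\nabla f(S_t)]=tp.\tag{1}$$

Hence $E[S_t\cdot\nabla f(S_t)]=tp+(1-t)q$, and $\min(p,q)\le\Lambda$.

We now compare $p$ with $q$. Fix $k$ and put $\nu^2=t/(2|b_k|^2)\ge20L$. In law, $\sqrt tZ$ is the sum of a $\mathcal N(0,\nu^2)$ multiple of $b_k$ and an independent Gaussian vector of covariance at least $tI/2$. Therefore

$$u_k=v_k*\varphi_\nu,\qquad 0\le v_k\le C|b_k|^2/\sqrt t,$$

where $\varphi_\nu$ is the $\mathcal N(0,\nu^2)$ density.

Let $z,z'\in[-1,1]$. For $|y|\le\nu\sqrt{20L}$, we have $|y|\le\nu^2$, and so

$$|\varphi_\nu''(y)|\le20L\nu^{-2}\varphi_\nu(y)\le CL\nu^{-2}\varphi_\nu(y+z'-z).$$

The integral of $|\varphi_\nu''|$ over the remaining $y$ is at most $C\nu^{-2}e^{-5L}$. Using $u_k''(z)=\int v_k(z-y)\varphi_\nu''(y)\,dy$, we obtain

$$\max_{[-1,1]}|u_k''|\le\frac{C\rho^2}t\Big(L\min_{[-1,1]}u_k+\frac{\rho^5|b_k|^2}{\sqrt t}\Big).$$

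The $k$th terms of $p$ and $q$ are averages of $u_k$ under symmetric probability measures on $[-1,1]$. They therefore differ by at most $\max_{[-1,1]}|u_k''|$. Moreover, $\sum_k\min_{[-1,1]} u_k\le\min(p,q)\le\Lambda$ and $\sum_k\rho^5|b_k|^2/\sqrt t\le d\rho^4\le1$. Thus

$$|p-q|\le\frac{C\rho^2L}t(1+\Lambda),\qquad p\le C(1+\Lambda).\tag{2}$$

Integrating (1) gives

$$|Ef(S_t)-Ef(Z)|\le C\rho^2L^2(1+\Lambda)\qquad(t_0\le t<1).\tag{3}$$

By the hypothesis on $f$ and (3), $\Lambda\le K+Ef(Z)+C\rho^2L^2(1+\Lambda)$. Since $\rho L$ is small, $1+\Lambda\le C\{K+Ef(Z)\}$.

Finally, $z\mapsto Ef(S'+zZ)$ is even and convex. Its increment on $[0,\sqrt{t_0}]$ is nonnegative and at most $\sqrt{t_0}$ times its derivative at $\sqrt{t_0}$. By (1) and (2),

$$0\le Ef(S_{t_0})-Ef(S')\le Ct_0(1+\Lambda).$$

Combine this with (3). ∎

*Proof of Proposition 5.* We approximate the indicator of a convex set $A$ by differences of convex functions. To keep $K$ small, we enlarge $A$ partly by dilation and partly by a normal displacement. Nazarov [15] combined these two motions in his study of Gaussian perimeter.

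Since $S'$ has finite support, inner approximation lets us assume that $A$ is compact and nonempty. Suppose first that $\gamma(A)\ge\rho$. Let $h$ be the support function of $A$, put $D=d^{1/4}$, and define

$$\psi(x)=\max_{|\theta|=1}\frac{x\cdot\theta-h(\theta)}{1+h(\theta)_+/D}.$$

This function is convex and 1-Lipschitz, and $A=\{\psi\le0\}$. Each affine function in the maximum has intercept at least $-D$. Hence $x\cdot\nabla\psi\le\psi+D$ almost everywhere.

We claim that

$$\gamma(-r<\psi\le r)\le CrD\qquad(0<r\le1/2).\tag{4}$$

Put $\delta=r/D$, and consider the convex sets

$$A_+=\bigcup_{1\le\mu\le1+\delta}\mu A,\qquad A_-=A\cap(1-\delta)A.$$

The support function of $A_+$ is $h+\delta h_+$, and that of $A_-$ is at most $h-\delta h_+$. Thus $\{\psi\le r\}=(A_+)^r$ and $\{\psi\le-r\}\supseteq(A_-)^{-r}$.

On each ray from the origin, $A_+\setminus A_-$ lies in an interval whose endpoints have ratio at most $(1+\delta)/(1-\delta)$. The variable $\log|Z|$ is independent of $Z/|Z|$ and has density at most $C\sqrt d$. Hence $\gamma(A_+\setminus A_-)\le C\delta\sqrt d=CrD$. Together with (F1), this proves (4).

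For $|z|\le r$, let $F_z=(\psi-z)_+$. Gaussian concentration gives

$$EF_z(Z)\le r+E\operatorname{dist}(Z,A)\le r+\sqrt{2\log(1/\gamma(A))}\le C\sqrt L.$$

Lemma 6, with $K=D+1$, yields $|EF_z(S')-EF_z(Z)|\le C\rho^2L^{5/2}D$. Now

$$1_{\{\psi\le-r\}}\le1-\frac{F_{-r}-F_0}r\le1_A\le1-\frac{F_0-F_r}r\le1_{\{\psi\le r\}}.$$

By (4),

$$|P(S'\in A)-\gamma(A)|\le CD\big(r+\rho^2L^{5/2}/r\big).$$

Taking $r=\rho L^{5/4}$ gives the bound $C\rho DL^{5/4}$.

If $\gamma(A)<\rho$, apply this bound to a neighborhood of $A$ with Gaussian measure $\rho$. Both $P(S'\in A)$ and $\gamma(A)$ are then at most $C\rho DL^{5/4}$.

Lastly, scale invariance gives $d_{\mathcal C}(S,Z)\le d_{\mathcal C}(S',Z)+d_{\mathcal C}(Z,\sqrt{1-t_0}\,Z)$. The last term is at most $Ct_0\sqrt d\le C\rho DL^{5/4}$. ∎

## 3. Pairing and transpositions

We represent $W$ as a conditional sum with random signs. Pairing with independent copies plays this role for independent sums in [6, 23]. Here the pairs are dependent. Also, when $d\gg\sqrt N$, the conditional covariance need not concentrate in Hilbert–Schmidt norm.

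### The pairing

Let $\omega=(\sigma_s,\sigma_s')_s$ consist of independent uniform permutations. In each stratum, form the shuffled array $\tilde a_{ij}=a^s_{\sigma_s(i)\sigma'_s(j)}$. Split the positions into *cells* $\{1,2\},\{3,4\},\dots$, with a final singleton if $n_s$ is odd. For a cell $k=\{i,j\}$, put

$$m_k=\tfrac12(\tilde a_{ii}+\tilde a_{jj}+\tilde a_{ij}+\tilde a_{ji}),\qquad b_k=\tfrac12(\tilde a_{ii}+\tilde a_{jj}-\tilde a_{ij}-\tilde a_{ji}).$$

For a singleton $\{i\}$, put $m_k=\tilde a_{ii}$ and $b_k=0$. Summing over the cells of all strata, define

$$M=\sum m_k,\qquad B=\sum b_kb_k^\top,\qquad\bar B=EB,\qquad W^*=M+B^{1/2}Z.$$

For every fixed choice of signs, $M+\sum\varepsilon_kb_k$ has the law of $W$. The same therefore holds for independent uniform signs:

$$W\overset d=M+\sum\varepsilon_kb_k.\tag{5}$$

The zero row and column sums give $Eb_kb_k^\top=V_s/(n_s-1)$ for a two-element cell. There are $\lfloor n_s/2\rfloor$ such cells in stratum $s$. Hence

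$$I/2\preceq\bar B\preceq I,\qquad \operatorname{Cov}M=I-\bar B.$$

### The transposition operator

Let $g$ range over transpositions of two positions in one stratum $s$, acting on either $\sigma_s$ or $\sigma_s'$. Define

$$w_g=\frac1{2n_s},\qquad\Delta_gF(\omega)=F(\omega g)-F(\omega),\qquad\mathcal L=-\sum_gw_g\Delta_g.$$

For tensor-valued $F$ and $G$,

$$E\langle\mathcal LG,F\rangle=\tfrac12\sum_gw_gE\langle\Delta_gG,\Delta_gF\rangle.\tag{6}$$

The operator $\mathcal L$ commutes with every $\Delta_g$, because transpositions form a conjugacy class. By (F2), its spectral gap is $1/2$. Thus $e^{-t\mathcal L}-E$ has norm at most $e^{-t/2}$ on $L^2$, and at most $2$ on $L^\infty$. By Riesz–Thorin interpolation and integration in $t$, the inverse $\mathcal L^{-1}$ has norm at most $C$ on centered tensor-valued functions in $L^2$ and $L^3$. It follows from (6) that

$$E|F-EF|^2\le\sum_gw_g\|\Delta_gF\|_2^2,\tag{7}$$

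$$|E\langle F-EF,G\rangle|\le C\sum_gw_g\|\Delta_gF\|_{3/2}\|\Delta_gG\|_3.\tag{8}$$

For a doubly centered permutation statistic $X$ on $S_n$, the changes under all transpositions sum to $-nX$. Since $M$ is an average of such statistics in both $\sigma_s$ and $\sigma_s'$, we have $\mathcal LM=M$. Consequently

$$\Gamma:=\tfrac12\sum_gw_g(\Delta_gM)(\Delta_gM)^\top\quad\text{satisfies}\quad E\Gamma=I-\bar B.$$

### Locality

Let $\mathcal E_g$ list the at most 16 entries $\tilde a_{ij}$ for which both $i$ and $j$ lie in cells touched by $g$. Then $\Delta_gM$ is a linear combination of these entries, and $\Delta_gB$ is a linear combination of their pairwise tensor products. The coefficients are bounded.

Write $g\sim g'$ if $g$ and $g'$ touch a common cell. In stratum $s$:

- all transpositions together have weight at most $n_s$;
- those touching a given cell have weight at most $2$;
- those touching two given cells have weight at most $4/n_s$.

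Put $\mu_{s,p}=(n_s^{-2}\sum_{i,j}|a^s_{ij}|^p)^{1/p}$. This is the $L^p$ norm of each shuffled entry, and $\beta_p=\sum_sn_s\mu_{s,p}^p$. The term of $\Gamma$ indexed by $g'$ is unchanged by $g$ unless $g\sim g'$. Minkowski's inequality therefore gives, for $g$ in stratum $s$ and $p\in\{3,4\}$,

$$\|\Delta_gM\|_p\le C\mu_{s,p},\qquad\|\Delta_gB\|_{p/2}+\|\Delta_g\Gamma\|_{p/2}\le C\mu_{s,p}^2.\tag{9}$$

If $g\not\sim g'$, then $\Delta_{g'}\Delta_g$ annihilates $M$ and $B$. It also annihilates every term of $\Gamma$ whose index does not touch both a cell of $g$ and a cell of $g'$. Hence

$$\|\Delta_{g'}\Delta_g\Gamma\|_2\le C\mu_{s,4}^2/n_s\qquad(g\not\sim g'),\tag{10}$$

and the left side is zero if $g$ and $g'$ belong to different strata.

### Integration by parts

Fix a Borel function $\chi$ with $|\chi|\le1$. Put $\Phi(m,\Sigma)=E\chi(m+\Sigma^{1/2}Z)$. For $\Sigma\succ0$, let $\Phi_r$ be its $r$th derivative tensor in $m$. Orthogonality of Hermite polynomials gives the dimension-free bound

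$$|\Phi_r(m,\Sigma)|\le\sqrt{r!}\,\|\Sigma^{-1}\|^{r/2}.\tag{11}$$

By the heat equation, differentiation in the direction $(u,U)$ acts as $\partial_u+\frac12\langle U,\nabla^2\rangle$.

Now let $(m,\Sigma)$ depend on $\omega$, with $\Sigma\succ0$, and evaluate $\Phi_r$ there. Put

$$D_g=\partial_{\Delta_gm}+\tfrac12\langle\Delta_g\Sigma,\nabla^2\rangle,\qquad\phi_g(z)=\Phi_r(m+z\Delta_gm,\Sigma+z\Delta_g\Sigma).$$

The trapezoid rule gives $\Delta_g\Phi_r=\frac12\{\phi_g'(0)+\phi_g'(1)\}+R_g$, where

$$|R_g|\le\min\Big\{\max_{[0,1]}|\phi_g''|,\ \max_{[0,1]}|\phi_g'''|\Big\}.$$

Replacing $\omega$ by $\omega g$ changes $\Delta_gG$ to $-\Delta_gG$ and $\phi'_g(1)$ to $-\phi'_g(0)$. The two endpoint terms therefore contribute equally to (6), a symmetry also used in [8]. We obtain

$$E\langle\mathcal LG,\Phi_r\rangle=\tfrac12\sum_gw_gE\langle\Delta_gG,\ D_g\Phi_r+R_g\rangle.\tag{12}$$

## 4. Proof of Theorem 1

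We may assume $\rho d^{1/4}\le1/4$. Note that $\beta_4\le\rho^2d$. Let $H=\sum\tilde a_{ij}\tilde a_{ij}^\top$, summed over all $(i,j)$ lying in a common cell, including $i=j$. Then $EH\preceq2I$. The weight counts above give

$$\sum_gw_g\sum_{a\in\mathcal E_g}aa^\top\preceq C(I+H).\tag{13}$$

**Lemma 7.** Put $\Xi=1+\|H\|+\|(B+\rho^2I)^{-1}\|$. Then $P(B\not\succeq I/4)\le C\rho^2$, and $E\Xi^q\le C_q$ for all $q\ge1$, with $C_q$ depending only on $q$.

*Proof.* We follow the symmetrization argument of Huang and Tropp [12]. Let $X$ be $B$ or $H$. Locality and (13) give

$$\sum_gw_g(\Delta_gX)^2\preceq C\rho^2(I+H).$$

Let $Y=X-X'$, where $X'$ is an independent copy, and let $q\ge3$ be odd. Then $EY^q=0$. For symmetric matrices $Y_1,Y_2$, expansion in their two eigenbases gives

$$|Y_1^q-Y_2^q|^2\le q^2\operatorname{tr}\big[(Y_1-Y_2)^2(Y_1^{2q-2}+Y_2^{2q-2})\big].$$

Apply (7), on the product space, to $Y^q$. This yields

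$$E\operatorname{tr}Y^{2q}\le Cq^2\rho^2E\operatorname{tr}[(I+H)Y^{2q-2}].$$

Write $[X]_q=\{d^{-1}E\operatorname{tr}(X^2)^{q/2}\}^{1/q}$. By Jensen's and Hölder's inequalities,

$$[X-EX]_{2q}\le[Y]_{2q}\le Cq\rho\,(1+[H]_{2q})^{1/2}.$$

Taking $X=H$ shows that $[H]_{2q}\le C_q$. For both choices of $X$, it follows that

$$E\|X-EX\|^{2q}\le C_qd\rho^{2q}\le C_q\rho^{2q-4}.$$

In particular, $P(B\not\succeq I/4)\le C_q\rho^{2q-4}$. Finally, $\|(B+\rho^2I)^{-1}\|$ is at most $4$ when $B\succeq I/4$, and at most $\rho^{-2}$ always. Since $q$ is an arbitrary odd integer at least $3$, the lemma follows. ∎

On the event $B\succeq I/4$, we have $|B^{-1/2}b_k|\le4\rho$. Apply Proposition 5 conditionally on $\omega$ in (5), and use the affine invariance of $d_{\mathcal C}$. This gives

$$d_{\mathcal C}(W,W^*)\le C\rho d^{1/4}L^{5/4}.$$

Since $\rho^2\sqrt d\le\rho d^{1/4}$, it remains to prove the total variation estimate

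$$|E\chi(W^*)-E\chi(Z)|\le C(\kappa+\rho^2\sqrt d).\tag{14}$$

**Step 1: interpolation.** For $0\le\theta\le1$, take

$$m=\theta M,\qquad\Sigma=\theta^2B+(1-\theta^2+\rho^2)I,\qquad\Psi(\theta)=E\Phi(m,\Sigma).$$

By (11) and Lemma 7, $\Psi(0)$ and $\Psi(1)$ differ from $E\chi(Z)$ and $E\chi(W^*)$, respectively, by at most $C\rho^2\sqrt d$. Also,

$$\Psi'(\theta)=E\langle M,\Phi_1\rangle+\theta E\langle B-I,\Phi_2\rangle.\tag{15}$$

We have $\Sigma\succeq I/\Xi$. On the segment from $\Sigma(\omega)$ to $\Sigma(\omega g)$, the least eigenvalue is at least $\max(\rho^2,\Xi^{-1}-C\rho^2)\ge c/\Xi$. Hence all the finitely many derivative tensors used below have norm at most $C\Xi^C$ on these segments.

**Step 2: the remainders.** The operator $D_g^j$ is a bounded linear combination of products $\partial_{a_1}\cdots\partial_{a_l}$, with $j\le l\le2j$ and $a_1,\dots,a_l\in\mathcal E_g$. Moreover,

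$$|\partial_{a_1}\cdots\partial_{a_l}\Phi_r|\le\rho^{l-1}|\partial_{a_1}\Phi_{r+l-1}|.$$

At the base point $(m,\Sigma)$, the tensors $\Phi_r$ do not depend on $g$. We may therefore sum using the operator norm in (13):

$$\sum_gw_g\sum_{a\in\mathcal E_g}|\partial_a\Phi_{r+l-1}|^2\le C\Xi\,|\Phi_{r+l}|^2.$$

For $r\in\{1,2\}$ and $1\le j\le4$, this gives

$$\sum_gw_g|D_g^j\Phi_r|^2\le C\rho^{2j-2}\Xi^C,\qquad\sum_gw_g|\langle\Delta_gB,\nabla^2\rangle\Phi_r|^2\le C\rho^2\Xi^C.\tag{16}$$

At other points of the segments we use the trace in (13), which costs a factor $d$:

$$\sum_gw_g\max_{[0,1]}|\phi_g^{(5)}|^2\le Cd\rho^8\Xi^C\le C\rho^4\Xi^C.$$

By Taylor's theorem, $|R_g|\le|D_g^3\Phi_r|+|D_g^4\Phi_r|+\max_{[0,1]}|\phi_g^{(5)}|$. Lemma 7 now gives

$$\sum_gw_gE|R_g|^2\le C\rho^4.\tag{17}$$

**Step 3: two integrations by parts.** Apply (12) with $G=M$. Since $\sum_gw_gE|\Delta_gM|^2\le2d$, Cauchy–Schwarz and (17) turn (15) into

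$$\Psi'(\theta)=\theta E\langle U,\Phi_2\rangle+\frac{\theta^2}4E\Big\langle\sum_gw_g\Delta_gM\otimes\Delta_gB,\ \Phi_3\Big\rangle+O(\rho^2\sqrt d),$$

where $U=\Gamma+B-I$ has mean zero.

The norm of $U$ may be of order $\rho\sqrt d$, which is too large. We therefore integrate by parts again, as in the cumulant expansions of [16]. Take $G=\mathcal L^{-1}U$. By commutation and (9),

$$\sum_gw_gE|\Delta_gG|^2\le C\beta_4\le C\rho^2d.$$

Apply (12) to this $G$. By (16) and (17), the remainder and the second-order part of $D_g$ contribute $O(\rho^2\sqrt d)$. Since $\Phi_3$ is symmetric, we obtain

$$\Psi'(\theta)=\theta^2E\langle T,\Phi_3\rangle+O(\rho^2\sqrt d),\tag{18}$$

where

$$T=\sum_gw_g\,\Delta_gM\otimes\Delta_gF,\qquad F=\tfrac14B+\tfrac12\mathcal L^{-1}U.$$

**Step 4: the mean of $T$.** By (6) and $\mathcal LM=M$,

$$ET=\tfrac12E[M\otimes B]+E[M\otimes U]=E\big[M\otimes(\tfrac32B+\Gamma)\big].$$

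Fix $v\in\mathbb R^d$ and put $x=v\cdot M$. Applying (6) to $x$ and $x^2$ gives

$$Ex^3=\tfrac12\sum_gw_gE\big[(\Delta_gx)^2\{x(\omega)+x(\omega g)\}\big]=2E[x\,v^\top\Gamma v].$$

By (5),

$$E(v\cdot W)^3=Ex^3+3E[x\,v^\top Bv]=2\langle ET,v^{\otimes3}\rangle.$$

So the symmetrization of $ET$ is $\frac12EW^{\otimes3}$, and $|E\langle ET,\Phi_3\rangle|\le C\kappa$.

**Step 5: the fluctuation of $T$.** Let $g'$ belong to stratum $s$. We have $|\Delta_gM|\le C\rho$, and $\Delta_{g'}\Delta_gM=0$ unless $g\sim g'$. The product rule gives

$$\|\Delta_{g'}T\|_2\le C\rho\Big(\sum_gw_g\|\Delta_{g'}\Delta_gF\|_2+\sum_{g\sim g'}w_g\|\Delta_gF\|_2\Big).$$

Because $\mathcal L^{-1}$ is bounded on $L^2$ and commutes with differences, the $L^2$ bounds for $\Gamma$ in (9) and (10) also hold for $F$. The terms with $g\sim g'$ have size at most $C\mu_{s,4}^2$ and bounded total weight. The other nonzero terms have size at most $C\mu_{s,4}^2/n_s$ and total weight at most $n_s$. Hence $\|\Delta_{g'}T\|_2\le C\rho\mu_{s,4}^2$. By (7),

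$$E|T-ET|^2\le C\rho^2\beta_4\le C\rho^4d.$$

Since $\|\Phi_3\|_2\le C$, equation (18) gives $|\Psi'(\theta)|\le C(\kappa+\rho^2\sqrt d)$. This proves (14), and with it Theorem 1. ∎

## 5. Proof of Theorem 2

Put $\beta=\min(\beta_3,\sqrt{\beta_4})$. We may assume $\beta\le1$. Let $X$ be $B$ or $\Gamma$. Suppose that $G$ is matrix-valued, that $|G|\le C$, and that $\|\Delta_gG\|_3\le C\mu_{s,3}$ for $g$ in stratum $s$. Then

$$|E\langle X-EX,G\rangle|\le C\beta.\tag{19}$$

Indeed, (7) and (9) give the bound $C\sqrt{\beta_4}$, while (8) and (9) give $C\beta_3$. In particular, (19) applies when $G$ is a bounded Lipschitz function of $M$, with absolute bounds.

Let $y=|B-\bar B|$, and let $G$ be the projection of $B-\bar B$ onto the Hilbert–Schmidt unit ball. Then $|\Delta_gG|\le\min(2,|\Delta_gB|)\le(2|\Delta_gB|)^{1/2}$. So (19) applies and gives

$$E\min(y,y^2)\le C\beta.\tag{20}$$

Thus $B\succeq I/4$ outside an event of probability at most $C\beta$. Apply (F3) conditionally in (5). Since $E\sum|b_k|^p\le C\beta_p$ for $p=3,4$, we get $d_{\mathcal C}(W,W^*)\le C\beta$.

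Next,

$$\Phi(M,B)-\Phi(M,\bar B)=\tfrac12\langle B-\bar B,\Phi_2(M,\bar B)\rangle+O(\min(y,y^2)).$$

For $y\le1/4$, this is Taylor's theorem with (11). For $y>1/4$, it follows from $|\Phi|\le1$ and $|\Phi_2(M,\bar B)|\le C$. By (19) and (20), $|E\chi(W^*)-E\Phi(M,\bar B)|\le C\beta$.

Finally, take $m=\theta M$ and the deterministic covariance $\Sigma=\theta^2\bar B+(1-\theta^2)I\succeq I/2$. By (12),

$$\frac d{d\theta}E\Phi(m,\Sigma)=\theta E\langle\Gamma-E\Gamma,\Phi_2\rangle+\tfrac12\sum_gw_gE\langle\Delta_gM,R_g\rangle.$$

The first term is $O(\beta)$ by (19). Here $|R_g|\le C\min(|\Delta_gM|^2,|\Delta_gM|^3)$, so the second term is $O(\min(\beta_3,\beta_4))=O(\beta)$. Integrating in $\theta$ gives $|E\Phi(M,\bar B)-E\chi(Z)|\le C\beta$. ∎

## 6. Applications and sharpness

*Proof of Corollary 3.* Give arm $q$ exactly $n_q$ columns. For a column $j$ of arm $q$, put

$$a_{ij}=x_{iq}-\sum_r(n_r/N)x_{ir}.$$

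This array has zero row and column sums, its statistic is $V^{-1/2}(\hat\tau-\tau)$, and $|a_{ij}|\le2\eta$. Thus $\beta_4\le4\eta^2d$, and Theorem 2 gives (a).

For two equal arms, $a_{ij}=\pm(x_{i1}-x_{i2})/2$. Exchanging the arms changes $W$ to $-W$, so $\kappa=0$. Theorem 1 gives (b).

For (c), suppose first that each summand is uniform on a finite centered list $x_1,\dots,x_n$. Such a summand is the statistic of a stratum with $a_{ij}=x_i(1_{\{j=1\}}-1/n)$, so Theorem 1 applies.

In general, approximate each law weakly by uniform laws on lists in the ball of radius $\rho$, then recenter and restandardize. The third moments converge, and the norm bounds tend to $\rho$. By the portmanteau theorem and (F1), $d_{\mathcal C}(\cdot,Z)$ is lower semicontinuous under weak convergence. The bound therefore passes to the limit. ∎

*Proof of Theorem 4.* Let $y_1,\dots,y_N$ be the outcomes. They sum to zero, and $\sum y_iy_i^\top=12\lambda I$. Hence

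$$W_p=\delta\sum_{i\text{ treated}}y_i,\qquad\delta^{-2}=\frac{12\lambda p(1-p)N}{N-1}.$$

The corresponding array is $a_{ij}=\delta y_i(1_{\{j\le pN\}}-p)$. For both values of $p$, its entries have norm at most $\lambda^{-1/2}=\sqrt{6d/N}$. The upper bounds follow from Theorems 2 and 1, since $\kappa=0$ when $p=1/2$.

*The lattice obstruction.* For both values of $p$, the vector $W_p$ lies in $\delta\mathbb Z^d$, and $\delta\le1$. Let $\ell$ be the piecewise linear interpolant of $x^2$ at the points of $\delta\mathbb Z$. It is convex, and $0\le\ell(x)-x^2\le\delta^2/4$.

The convex sets $\{|x|^2\le u\}$ and $\{\sum_j\ell(x_j)\le u\}$ contain the same lattice points. With $\xi=\sum_j\{\ell(Z_j)-Z_j^2\}$, it follows that

$$2d_{\mathcal C}(W_p,Z)\ge P(|Z|^2\le u<|Z|^2+\xi)\quad\text{for every }u.\tag{21}$$

We have $0\le\xi\le d\delta^2/4$ and $E\xi\ge cd\delta^2$. By Chebyshev's inequality for $|Z|^2$, there is an absolute $K$ such that

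$$P\big(\xi\ge cd\delta^2,\ \big||Z|^2-d\big|\le K\sqrt d\big)\ge c.$$

Integrating (21) over $|u-d|\le(K+1)\sqrt d$ gives

$$d_{\mathcal C}(W_p,Z)\ge c\min\{1,\delta^2\sqrt d\}\ge c\min\{1,d^{3/2}/N\}.$$

This is the lower bound for $p=1/2$. It also proves the lower bound for $p=1/3$ when $\lambda$ is below any fixed constant.

*The skewness obstruction.* Let $W=W_{1/3}$, with $\lambda$ large. The first coordinates of the outcomes have power sums $s_2=s_3=12\lambda$ and $s_4=36\lambda$. Let $p_r=3^{-r}+O(1/N)$ be the probability that $r\le4$ given units are all treated. Expanding the powers of the first coordinate $W^{(1)}$ gives

$$E(W^{(1)})^3=\delta^3(p_1-3p_2+2p_3)s_3\ge c\lambda^{-1/2},$$

$$E(W^{(1)})^4=\delta^4\{(p_1-7p_2+12p_3-6p_4)s_4+3(p_2-2p_3+p_4)s_2^2\}=3+O(1/\lambda).$$

The convex function $f(x)=d^{-1/2}\sum_j(1+x_j)^4$ therefore satisfies

$$Ef(W)-Ef(Z)\ge c\sqrt{d/\lambda}.\tag{22}$$

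Clearly $\operatorname{Var}f(Z)\le C$. Exchanging the assignments of units $i$ and $j$ changes $W$ by $0$ or $\pm\delta(y_i-y_j)$. The resulting change in $f(W)$ is symmetric in law. By convexity, its negative part is at most $\delta|\nabla f(W)\cdot(y_i-y_j)|$. Thus (F2) gives

$$\operatorname{Var}f(W)\le\frac{\delta^2}N\sum_{i<j}E\{\nabla f(W)\cdot(y_i-y_j)\}^2=12\lambda\delta^2E|\nabla f(W)|^2\le C.$$

The last step uses $E(W^{(1)})^6\le C$. This follows from Hoeffding's comparison with sampling with replacement [11, Theorem 4] and Rosenthal's inequality.

Put $\epsilon=d_{\mathcal C}(W,Z)$. The distribution functions of $f(W)$ and $f(Z)$ differ by at most $\epsilon$, because sublevel sets of $f$ are convex. If $\epsilon\le1/2$, Chebyshev's inequality forces $|Ef(W)-Ef(Z)|\le C$. Both variables then have bounded second moments about $Ef(Z)$, so

$$|Ef(W)-Ef(Z)|\le\int_{\mathbb R}\min(\epsilon,C/u^2)\,du\le C\sqrt\epsilon.$$

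With (22), this gives $\epsilon\ge c\min(1,d/\lambda)\ge c\min(1,d^2/N)$. ∎

## References

The statistic $W$, for one stratum, was introduced by Hoeffding [10].

1. K. Ball. The reverse isoperimetric problem for Gaussian measure. *Discrete Comput. Geom.* 10 (1993).
2. V. Bentkus. A Lyapunov-type bound in $\mathbb R^d$. *Theory Probab. Appl.* 49 (2005).
3. E. Bolthausen. An estimate of the remainder in a combinatorial central limit theorem. *Z. Wahrsch. Verw. Gebiete* 66 (1984).
4. E. Bolthausen and F. Götze. The rate of convergence for multivariate sampling statistics. *Ann. Statist.* 21 (1993).
5. Z.-J. Cai, J.-C. Yang and Z.-S. Zhang. Improved Berry–Esseen bounds for multivariate nonlinear statistics in convex distance. arXiv:2610.10022.
6. V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike. Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.
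7. P. Diaconis and M. Shahshahani. Generating a random permutation with random transpositions. *Z. Wahrsch. Verw. Gebiete* 57 (1981).
8. X. Fang and Y. Koike. High-dimensional central limit theorems by Stein's method. *Ann. Appl. Probab.* 31 (2021).
9. X. Fang and Y. Koike. Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls. *Ann. Appl. Probab.* 34 (2024).
10. W. Hoeffding. A combinatorial central limit theorem. *Ann. Math. Statist.* 22 (1951).
11. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963).
12. D. Huang and J. Tropp. From Poincaré inequalities to nonlinear matrix concentration. *Bernoulli* 27 (2021).
13. X. Li and P. Ding. General forms of finite population central limit theorems with applications to causal inference. *J. Amer. Statist. Assoc.* 112 (2017).
14. Z. Ling. The multivariate Berry–Esseen theorem with an absolute constant. arXiv:2611.02195.
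15. F. Nazarov. On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian measure. *Lecture Notes in Math.* 1807 (2003).
16. I. Nourdin and G. Peccati. Cumulants on the Wiener space. *J. Funct. Anal.* 258 (2010).
17. M. Raič. Multivariate normal approximation: permutation statistics, local dependence and beyond. Lecture, 2015.
18. M. Raič. A multivariate Berry–Esseen theorem with explicit constants. *Bernoulli* 25 (2019).
19. L. Shi and P. Ding. Berry–Esseen bounds for design-based causal inference with possibly diverging treatment levels and varying group sizes. *Ann. Statist.* 54 (2026).
20. P. Tian, F. Yang and P. Ding. Stratified permutational Berry–Esseen bounds and their applications to statistics. arXiv:2503.13986.
21. Y. Wang and X. Li. Rerandomization with diminishing covariate imbalance and diverging number of covariates. *Ann. Statist.* 50 (2022).
22. M. Zhilova. New Edgeworth-type expansions with finite sample guarantees. *Ann. Statist.* 50 (2022).
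23. M. Zhilova. Sharp and explicit Berry–Esseen inequalities over convex sets. arXiv:2611.13106.
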